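\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{oproblem}{Open problem}[section]
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\pim}{\pi_\star}
\newcommand{\thit}{t_{\mathsf{hit}}}
\newcommand{\kps}{k_{\mathsf{ps}}}
\newcommand{\gps}{\gamma_{\mathsf{ps}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Minimax and Instance-Optimal Estimation of Relaxation Time\\ in Non-reversible Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

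\begin{abstract}
We determine how long a trajectory of an ergodic Markov chain on $d$ states must be for its pseudo-spectral gap $\gps$ to be estimated to multiplicative error $\eps$ with confidence $1-\delta$. The minimax length is
$$\Theta\left(\frac{\log(d/\delta)}{\pim\gps\eps^2}\right),$$
where $\pim$ is the smallest stationary probability and no logarithm is hidden. This removes a factor $\gps^{-2}$ from the bound of Wolfer and Kontorovich and answers their open problem. We then go below the worst-case rate. At constant error, $O((\thit+1/\gps)\log(d/\delta))$ observations suffice, where $\thit$ is the maximal hitting time. A self-stopping procedure attains this bound, and no valid procedure improves on it by more than the logarithm on any chain.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

We observe one trajectory $X_1,\dots,X_m$ of an unknown ergodic Markov chain on $d$ states, with arbitrary initial distribution, and wish to know how fast the chain relaxes. For reversible chains this speed is measured by the absolute spectral gap $\gamma_\star$. In general its role is played by Paulin's pseudo-spectral gap $\gps$ \cite{Pau15}, defined in \eqref{eq:gps}. Wolfer and Kontorovich \cite[Theorems 2.2 and 2.3]{WK24} estimate $\gps$ to constant multiplicative error from $\wt O(1/(\pim\gps))$ observations, and to multiplicative error $\eps$ from $\wt O(1/(\pim\gps^3\eps^2))$ observations. The known lower bound is $\Omega(d/(\gps\eps^2))$ \cite{WK19}, and Open problem 2.1 of \cite{WK24} asks to close the gap. We close it up to a universal constant. We also show that, for an individual chain, the difficulty of the problem is governed by a quantity that can be much smaller than $1/(\pim\gps)$.

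\subsection{Motivation and applications}

Bernstein inequalities for Markov chains \cite{Pau15} and empirical PAC-Bayes bounds \cite{KA25} take $\gps$ as an input. An estimate is most needed when the chain is slow, and this is where an extra factor $\gps^{-2}$ is most costly. Even the rate $1/(\pim\gps)$ can be wasteful. For lazy simple random walk it is of order $d^3$ on the cycle and $d^{5/3}$ on the three-dimensional torus. Our bounds at constant error and confidence are $d^2\log d$ and $d\log d$ respectively, and the estimator is not told the graph.

\subsection{Main contributions}

Write $T=\thit+1/\gps$. One always has $T\le 9/(\pim\gps)$ (Lemma~\ref{lem:basic}).
\begin{itemize}
\item[$\star$] Theorems~\ref{thm:plugin} and~\ref{thm:minimax}. The minimax sample complexity is
$$\Theta\left(\frac{\log(d/\delta)}{\pim\gps\eps^2}\right).$$
It is attained by the pseudo-spectral gap of the empirical transition matrix, with no tuning parameter.
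\item[$\star$] Theorem~\ref{thm:hit}. A second estimator needs only
$$O\left(\Big(\frac{\thit}{\eps^3}+\frac1{\gps\eps^2}\Big)\log\frac d{\eps\delta}\right)$$
observations. At constant error this is $O(T\log(d/\delta))$.
\item[$\star$] Theorems~\ref{thm:rev} and~\ref{thm:cube}. For reversible chains, $O(T\eps^{-2}\log(d/\delta))$ observations suffice. For non-reversible chains the term $\thit/\eps^3$ cannot be improved.
\item[$\star$] Theorems~\ref{thm:seq} and~\ref{thm:inst}. A self-stopping procedure attains the smaller of the first two bounds without knowing any parameter of the chain. Every valid procedure needs $\Omega(T)$ observations on every chain.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:minimax} establishes the minimax rate. Section~\ref{sec:inst} treats the bounds involving the hitting time, and Section~\ref{sec:alg} the self-stopping procedure. The probabilistic lemmas are proved in Section~\ref{sec:proofs}.

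\subsection{Related work}

\subsubsection{Reversible setting}
The problem was introduced by Hsu, Kontorovich and Szepesv\'ari \cite{HKS15}. Levin and Peres \cite{LP16} and Hsu et al.\ \cite{Hsu19} reached the rate $\wt O(1/(\pim\gamma_\star\eps^2))$ by doubling the lag between observations. We borrow that device in Theorems~\ref{thm:rev} and~\ref{thm:seq}.

\subsubsection{General, non-reversible setting}
The closest works are \cite{WK19,WK24}; see Table~\ref{tab}. They estimate each power $P^k$ in spectral norm from the $k$-skipped chain. We take from \cite{WK24} the reversible dilation and the use of sub-multiplicativity. The new ingredient is that we bound errors \emph{relative} to a Dirichlet form, so that they are small on the functions that relax slowly.

Related lines of work estimate the mixing time \cite{Wol22} and the average mixing time \cite{WA24,JE26}. The recent preprint \cite{KKA26} concerns the pseudo-spectral gap of continuous chains; we have not seen its full text and do not compare rates with it.

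\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|c|c}
 & Reversible / $\gamma_\star$ & Non-reversible / $\gps$\\\hline
\cite{LP16,Hsu19} & $\wt O\big(\frac1{\pim\gamma_\star\eps^2}\big)$ & \\\hline
\cite{WK19} & $\Omega\big(\frac d{\gamma_\star\eps^2}\big)$ & $\Omega\big(\frac d{\gps\eps^2}\big)$\\\hline
\cite{WK24} & & $\wt O\big(\frac1{\pim\gps}\big)$ for $\eps=5$, \ $\wt O\big(\frac1{\pim\gps^3\eps^2}\big)$\\\hline
Here, minimax & $\Theta\big(\frac{\log(d/\delta)}{\pim\gamma_\star\eps^2}\big)$ & $\Theta\big(\frac{\log(d/\delta)}{\pim\gps\eps^2}\big)$\\\hline
Here, per chain & $O\big(\frac{T\log(d/\delta)}{\eps^2}\big)$ & $\wt O\big(\frac{\thit}{\eps^3}+\frac1{\gps\eps^2}\big)$, \ $\Omega(T)$
\end{tabular}
\caption{Trajectory length for multiplicative error $\eps$. Tildes hide logarithmic factors.}\label{tab}
\end{table}

\subsubsection{Sparsification and hitting times}
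Relative bounds on Laplacians are the subject of spectral sparsification. The normalization in the proof of Lemma~\ref{lem:onestep} follows Spielman and Srivastava \cite{SS11}. Lemma~\ref{lem:powers} is modelled on the fact, due to Ahmadinejad et al.\ \cite{APPSV23}, that singular value approximation survives taking products. Our version allows the stationary distribution to change. Qiu et al.\ \cite{Qiu20} bound the additive error of lagged co-occurrence counts in terms of the mixing time. Hitting and cover times appear in the testing and learning of transition matrices \cite{DDG18,CDL21}, and self-stopping estimators for graph parameters appear in \cite{BOP17}.

\subsection{Preliminaries}

\subsubsection{Notation}
The state space $\X$ is known and has $d\ge2$ elements. The letters $c,C$ denote positive universal constants that may change from line to line, and $\preceq$ is the Loewner order. An estimator $\wh\theta$ of $\theta$ is \emph{$(\eps,\delta)$-accurate} if $|\wh\theta-\theta|\le\eps\theta$ with probability at least $1-\delta$. Throughout, $\eps,\delta\in(0,1)$, and all upper bounds hold for every initial distribution.

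\subsubsection{Ergodic chains and hitting times}
The transition matrix $P$ is irreducible and aperiodic, with stationary distribution $\pi$ and time reversal $P^\star$. We set $\pim=\min_x\pi(x)$. Under $\PP_y$ and $\PP_\pi$ the chain is indexed from time $0$. Let $\tau_x$ and $\tau_x^+$ be the first times $t\ge0$ and $t\ge1$ at which $X_t=x$, and put
$$\thit=\max_{x,y}\E_y\tau_x^+\ \ge\ 1/\pim .$$
Let $\wh\pi_n$ be the empirical distribution of $X_1,\dots,X_n$, and define the event
$$\G_n(\eta)=\{(1-\eta)\pi\le\wh\pi_n\le(1+\eta)\pi\}.$$

\begin{lemma}\label{lem:occ}
For $\eta\in(0,1)$, the event $\G_n(\eta)$ fails with probability at most $3d\exp(-\eta^2n/(8\thit))$.
\end{lemma}

The proof is in Section~\ref{sec:aux}.

\subsubsection{The space $\ell_2(\pi)$ and spectral quantities}
Let $\Pi$ be the matrix whose rows all equal $\pi$. With the operator norm of $\ell_2(\pi)$, define
\begin{equation}\label{eq:gps}
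\sigma_k=\|P^k-\Pi\|_\pi,\qquad \lambda_k=1-\sigma_k,\qquad \phi_k=1-\sigma_k^2,\qquad \gps=\max_{k\ge1}\frac{\phi_k}k .
\end{equation}
From now on we write $\gamma$ for $\gps$, and $\kps$ for the smallest maximizer. The sequence $\sigma_k$ is non-increasing and sub-multiplicative. If $P$ is reversible, then $\gamma_\star=\lambda_1$, $\sigma_k=(1-\gamma_\star)^k$ and $\gamma=\gamma_\star(2-\gamma_\star)$.

For a pair $u=(g,h)$ of functions on $\X$ and a distribution $\mu$, set
$$\|u\|_\mu^2=\|g\|_\mu^2+\|h\|_\mu^2,\qquad \V_\mu(u)=\min_{z\in\mathbb R}\|(g-z,h-z)\|_\mu^2,\qquad \B_k(u)=\E_\pi\big(g(X_0)-h(X_k)\big)^2 .$$
Up to normalization, $\B_k$ is the Dirichlet form of the reversible dilation $\left(\begin{smallmatrix}0&P^k\\ (P^\star)^k&0\end{smallmatrix}\right)$. The eigenvalues of this matrix are plus and minus the singular values of $P^k$. Hence, minimizing over arguments with non-zero denominator,
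\begin{equation}\label{eq:var}
\phi_k=\min_f\frac{\|f\|_\pi^2-\|P^kf\|_\pi^2}{\Var_\pi f},\qquad \lambda_k=\min_u\frac{\B_k(u)}{\V_\pi(u)} .
\end{equation}

\section{Minimax estimation of $\gps$}\label{sec:minimax}

\subsection{Properties of $\gps$}

\begin{lemma}\label{lem:basic}
For all $k\ge1$ and $x,y\in\X$:
\begin{enumerate}
\item[(i)] $\kps\le1/\gamma$, \ $\lambda_k\le\phi_k\le k\gamma$, and $\sigma_k^2\le e^{1-k\gamma}$.
\item[(ii)] $\sum_{j=0}^{k-1}P^j(y,x)\le(\thit+k)\pi(x)$, and the same holds for $P^\star$.
\item[(iii)] $\thit\le8/(\pim\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\kps\gamma=\phi_{\kps}\le1$ and $\sigma_k^2\le(1-\kps\gamma)^{\lfloor k/\kps\rfloor}\le e^{1-k\gamma}$. The remaining inequalities follow from the definitions.

(ii) The function $h(y)=\E_y\tau_x$ satisfies $h-Ph=1-\one_x/\pi(x)$. Therefore
\begin{equation}\label{eq:poisson}
\sum_{j=0}^{k-1}\Big(\frac{P^j(y,x)}{\pi(x)}-1\Big)=P^kh(y)-h(y)\le\thit .
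\end{equation}
For $P^\star$, the strong Markov property bounds the sum started at $y$ by the sum started at $x$, and $(P^\star)^j(x,x)=P^j(x,x)$.

(iii) The $j$-th term on the left of \eqref{eq:poisson} has absolute value at most $\sigma_j/\pim$, where $\sigma_0=1$. By (i),
$$\sum_{j\ge0}\sigma_j\le1+\int_0^\infty\min\{1,e^{(1-t\gamma)/2}\}\,dt\le\frac4\gamma .$$
Letting $k\to\infty$ gives $|h(y)-\pi(h)|\le4/(\pim\gamma)$ for every $y$. As $h(x)=0$, we get $h\le8/(\pim\gamma)$. Finally, $\E_x\tau_x^+=1/\pi(x)\le1/\pim$.
\end{proof}

The next lemma shows that the maximum in \eqref{eq:gps} is nearly attained on a geometric grid, at a lag that is not too short.

\begin{lemma}\label{lem:grid}
Let $\eta\in(0,1/8]$ and $\mathcal K_\eta=\{\lceil(1+\eta)^j\rceil:j\ge0\}$. There is $k\in\mathcal K_\eta$ with $\eta\le k\gamma\le2$ and $\phi_k\ge(1-2\eta)k\gamma$.
\end{lemma}

\begin{proof}
Let $z=\kps\gamma\in(0,1]$, $q=\lceil\eta/z\rceil$ and $k_1=q\kps$. Then $\eta\le k_1\gamma\le1+\eta$. Since $(q-1)z<\eta$,
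$$\phi_{k_1}\ge1-(1-z)^q\ge qz\big(1-(q-1)z/2\big)\ge(1-\eta/2)k_1\gamma .$$
Take the least $j\ge0$ with $(1+\eta)^j>k_1-1$. Then $k=\lceil(1+\eta)^j\rceil$ lies in $[k_1,(1+\eta)k_1]$, and $\phi_k\ge\phi_{k_1}$ gives the claim.
\end{proof}

\subsection{Estimation to multiplicative error}

In this subsection we close the trajectory into a loop by setting $X_{m+1}=X_1$. Define
$$\wh Q(x,y)=\frac1m\sum_{t=1}^m\one[X_t=x,\,X_{t+1}=y],\qquad \wh P(x,y)=\frac{\wh Q(x,y)}{\wh\pi(x)},\qquad\wh\pi=\wh\pi_m .$$
Both marginals of $\wh Q$ equal $\wh\pi$, so $\wh\pi$ is stationary for $\wh P$. Define $\wh\phi_k$ and $\wh\gamma$ by applying \eqref{eq:gps} to $(\wh P,\wh\pi)$. If some state is unvisited, set $\wh\gamma=0$.

We compare the following two quadratic forms with $\B_1$:
$$\wh\B(u)=\sum_{x,y}\wh Q(x,y)\big(g(x)-h(y)\big)^2,\qquad \N(u)=\B_1(u)+\gamma\|u\|_\pi^2 .$$

\begin{lemma}\label{lem:onestep}
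Let $\eta\in(0,1/32]$ and $m\ge C\log(d/\delta)/(\pim\gamma\eta^2)$. With probability at least $1-\delta$, the event $\G_m(\eta)$ holds and all pairs $u=(g,h)$, $v=(g',h')$ satisfy
\begin{align}
|\wh\B(u)-\B_1(u)|&\le2\eta\,\N(u),\label{eq:A}\\
|\langle g,(\wh P-P)h'\rangle_{\wh\pi}|&\le\eta\sqrt{\N(u)\N(v)} .\label{eq:B}
\end{align}
\end{lemma}

The proof is in Section~\ref{sec:onestep}. These one-step bounds pass deterministically to all relevant powers, so no union bound over $k$ is needed.

\begin{lemma}\label{lem:powers}
On the event of Lemma~\ref{lem:onestep}, $|\wh\phi_k-\phi_k|\le51\eta k\gamma$ for all $k\le1/\gamma$.
\end{lemma}

\begin{proof}
Fix $f$ with $\pi(f)=0$ and $\|f\|_\pi=1$. For $0\le j\le k$ put $f_j=P^{k-j}f$ and $w_j=\wh P^{k-j}f-f_j$. Let $F=(f_j)$ and $W=(w_j)$. For a form $\mathcal Q$ on pairs, write $\mathcal Q[F]=\sum_{j<k}\mathcal Q(f_j,f_{j+1})$.

We have $\B_1(Ph,h)=\|h\|_\pi^2-\|Ph\|_\pi^2$, and likewise for $\wh\B$ and $\wh P$. Telescoping gives
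$$E:=\|f\|_\pi^2-\|P^kf\|_\pi^2=\B_1[F],\qquad \wh E:=\|f\|_{\wh\pi}^2-\|\wh P^kf\|_{\wh\pi}^2=\wh\B[F+W].$$
Also $\N[F]\le E+2k\gamma$.

\emph{An energy estimate for $W$.} Since $\wh Pw_{j+1}=w_j-(\wh P-P)f_{j+1}$,
$$\wh\B(w_j,w_{j+1})=\|w_{j+1}\|_{\wh\pi}^2-\|w_j\|_{\wh\pi}^2+2\langle w_j,(\wh P-P)f_{j+1}\rangle_{\wh\pi}.$$
Sum over $i\le j<k$ and use $w_k=0$. By \eqref{eq:B} and Cauchy--Schwarz, for every $i$,
$$\|w_i\|_{\wh\pi}^2+\sum_{j=i}^{k-1}\wh\B(w_j,w_{j+1})\le\Theta,\qquad \Theta:=2\eta\sqrt{\N[W]\,\N[F]} .$$
By \eqref{eq:A} and $\G_m(\eta)$, we have $\N(u)\le2(\wh\B(u)+\gamma\|u\|_{\wh\pi}^2)$ for all $u$. Thus $\N[W]\le2(1+2k\gamma)\Theta\le6\Theta$. Inserting this in the definition of $\Theta$ yields
$$\wh\B[W]\le\Theta\le24\eta^2\N[F].$$

\emph{Conclusion.} By \eqref{eq:A}, $|\wh\B[F]-E|\le2\eta\N[F]$, and in particular $\wh\B[F]\le\frac54\N[F]$. Hence
$$|\wh E-E|\le2\eta\N[F]+2\sqrt{\wh\B[F]\,\wh\B[W]}+\wh\B[W]\le16\eta\,(E+2k\gamma).$$
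On $\G_m(\eta)$ we have $\Var_{\wh\pi}f\in[1-\eta,1+\eta]$. Minimize over $f$ in \eqref{eq:var} and use $\phi_k\le k\gamma$.
\end{proof}

\begin{theorem}[Arbitrary multiplicative error]\label{thm:plugin}
For every ergodic chain, $\wh\gamma$ is $(\eps,\delta)$-accurate for $\gamma$ whenever
$$m\ge\frac C{\pim\gamma\eps^2}\log\frac d\delta .$$
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:onestep} and~\ref{lem:powers} with $\eta=\eps/51$. For $k\le1/\gamma$, a range that contains $\kps$, we get $|\wh\phi_k/k-\phi_k/k|\le\eps\gamma$. For $k>1/\gamma$ we have $\wh\phi_k/k\le1/k<\gamma$.
\end{proof}

\subsection{A matching lower bound}\label{sec:lower}

As in \cite{Hsu19,WK19}, we slow the chain down on a small set of states. Fix a positive distribution $\pi$, numbers $a\in(0,1/2]$ and $\eta\in(0,1/8]$, and a permutation matrix $S$ with $\pi S=\pi$. For $A\subset\X$, let $s=1-\eta\one_A$ and
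$$R_A(x,y)=a\,s(x)s(y)\pi(y)+\big(1-a\,\pi(s)s(x)\big)\one[x=y],\qquad P_A=R_AS .$$
The matrix $R_A$ is stochastic and $\pi$-reversible, with diagonal entries at least $1-a$. Entrywise $P_A\ge(a/2)\Pi$, so $\gamma(P_A)\ge a/2$. Moreover $P_\emptyset=(1-a)S+a\Pi$, so $\gamma(P_\emptyset)=a(2-a)$.

\begin{lemma}\label{lem:test}
Let $A_1,\dots,A_J$ be disjoint sets of $\pi$-mass $p$, and let $\delta\le1/4$. Suppose that a test of $P_\emptyset$ against $\{P_{A_j}\}$, based on $m$ stationary observations, errs with probability at most $\delta$ under each of these chains. Then $m\ge c\log(J/\delta)/(a\eta^2p)$.
\end{lemma}

The proof is in Section~\ref{sec:test}. An $(\eps,\delta)$-accurate estimator provides such a test as soon as
\begin{equation}\label{eq:sep}
\gamma(P_{A_j})\le(1-2\eps)\,\gamma(P_\emptyset)\quad\text{for all }j .
\end{equation}

\begin{theorem}[Minimax lower bound]\label{thm:minimax}
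Let $d\ge2$, $p\le1/d$, $\gamma_0\le1/4$, $\eps\le1/64$ and $\delta\le1/4$. An estimator that is $(\eps,\delta)$-accurate for all reversible chains on $d$ states with $\pim\ge p$ and $\gamma\ge\gamma_0$ requires
$$m\ge\frac c{p\gamma_0\eps^2}\log\frac d\delta .$$
\end{theorem}

\begin{proof}
Take $S=I$, $a=2\gamma_0$ and $\eta=8\eps$. Let $\pi$ give mass $p$ to $d-1$ of the states, and let the $A_j$ be the corresponding singletons. The Rayleigh quotient of $\one_{A_j}$ shows that $\gamma_\star(P_{A_j})\le a(1-\eta)$. Therefore
$$\frac{\gamma(P_{A_j})}{\gamma(P_\emptyset)}\le(1-\eta)\Big(1+\frac{a\eta}{2-a}\Big)\le1-\frac\eta2 .$$
So \eqref{eq:sep} holds, and Lemma~\ref{lem:test} applies with $J=d-1$.
\end{proof}

\section{Instance-dependent estimation of $\gps$}\label{sec:inst}

The bound of Theorem~\ref{thm:plugin} corresponds to one useful observation every $1/\gamma$ steps. To do better, we use all the overlapping pairs $(X_t,X_{t+k})$. Their dependence turns out to be controlled by repeated visits to a single state, and hence by $\thit$.

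\subsection{Lagged Dirichlet forms}

Let $n=\lfloor m/3\rfloor$. For $k\le n$ and $u=(g,h)$, define
$$\wt\B_k(u)=\frac1{nk}\sum_{s=1}^n\ \sum_{t=s}^{s+k-1}\big(g(X_t)-h(X_{t+k})\big)^2,\qquad \wt\lambda_k=\min\Big\{1,\ \min_u\frac{\wt\B_k(u)}{\V_{\wh\pi_n}(u)}\Big\}.$$
If $\wh\pi_n$ vanishes at some state, set $\wt\lambda_k=0$.

\begin{lemma}\label{lem:lag}
Let $\eta\in(0,1/8]$, $\beta>0$, $k\le n$ and $L=\eta\beta n/(14(\thit+k))$. Then
\begin{align*}
\PP\big(\G_n(\eta),\ \wt\lambda_k<(1-4\eta)\lambda_k-\beta\big)&\le2d\,e^{-L},\\
\PP\big(\G_n(\eta),\ \wt\lambda_k>(1+4\eta)\lambda_k+\beta\big)&\le\min\{e^{-L},\,2k\gamma/\beta\}\le\sqrt{2k\gamma/\beta}\ e^{-L/2}.
\end{align*}
\end{lemma}

The proof is in Section~\ref{sec:lag}.

\subsection{Estimation in terms of the hitting time}

Short lags are too noisy to be used as they stand, so we subtract a small penalty. By Lemma~\ref{lem:grid}, little is lost. With $\eta=\eps/16$, define
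$$\wt\gamma=\max_{k\in\mathcal K_\eta,\ k\le n}\frac{\wt\lambda_k(2-\wt\lambda_k)-2\eta^2}k .$$

\begin{theorem}[Hitting time bound]\label{thm:hit}
For every ergodic chain, $\wt\gamma$ is $(\eps,\delta)$-accurate for $\gamma$ whenever
$$m\ge C\Big(\frac{\thit}{\eps^3}+\frac1{\gamma\eps^2}\Big)\log\frac d{\eps\delta}.$$
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:lag} with $\beta_k=\eta^2+\eta k\gamma$. Since $(\eta+k\gamma)(\thit/\eta+1/\gamma)\ge\thit+k$, the exponent $L$ is, for every $k$, at least
$$L_0=\frac{\eta^2n}{14(\thit/\eta+1/\gamma)} .$$
Let $k_*$ be the lag given by Lemma~\ref{lem:grid}; note that $k_*\le2/\gamma\le n$. We apply the lower deviation bound at $k_*$, and the upper one at every $k\in\mathcal K_\eta$ with $k\le1/\gamma$. Summing a geometric series over these $k$ gives $\sum\sqrt{k\gamma}\le C/\eta$. Together with Lemma~\ref{lem:occ}, the total failure probability is at most
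$$5d\,e^{-L_0}+C\eta^{-2}e^{-L_0/2}\le\delta .$$

Suppose that none of these failures occurs. The map $z\mapsto z(2-z)$ is increasing and $2$-Lipschitz on $[0,1]$, and it sends $\lambda_k$ to $\phi_k$. Also $4\eta\lambda_k+\beta_k\le5\eta k\gamma+\eta^2$. So each term of the maximum with $k\le1/\gamma$ is at most $\phi_k/k+10\eta\gamma\le(1+10\eta)\gamma$. Each term with $k>1/\gamma$ is at most $1/k<\gamma$. The term at $k_*$ is at least
$$\phi_{k_*}/k_*-10\eta\gamma-4\eta^2/k_*\ge(1-16\eta)\gamma.\qedhere$$
\end{proof}

Under reversibility a single lag of order $1/\gamma_\star$ determines the gap, which saves a factor $1/\eps$. Let $\wt k$ be the first power of two with $\wt\lambda_{\wt k}\ge1/4$, and set $\wt\gamma_\star=1-(1-\wt\lambda_{\wt k})^{1/\wt k}$. If there is no such power up to $n$, set $\wt\gamma_\star=0$.

\begin{theorem}[Reversible chains]\label{thm:rev}
For every reversible ergodic chain, $\wt\gamma_\star$ is $(\eps,\delta)$-accurate for $\gamma_\star$ whenever $m\ge CT\eps^{-2}\log(d/\delta)$.
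\end{theorem}

\begin{proof}
Let $\eta=\eps/640$, and let $k_0$ be the first power of two with $\lambda_{k_0}\ge1/2$. Then $k_0\le2/\gamma_\star\le4/\gamma$. Consider the powers of two $k\le k_0$.

For those with $\lambda_k<1/16$, apply the upper deviation bound of Lemma~\ref{lem:lag} with $\beta=1/8$. It gives $\wt\lambda_k<1/4$, and the failure probabilities sum to at most $Ce^{-c\eta n/T}$. The other powers satisfy $k\gamma_\star\ge\lambda_k\ge1/16$, so there are at most six of them. For these, $\beta=\eta$ gives $|\wt\lambda_k-\lambda_k|\le5\eta$, except with probability $Cd\,e^{-c\eta^2n/T}$.

Thus, by Lemma~\ref{lem:occ}, with probability at least $1-\delta$ we have $1/(16\gamma_\star)\le\wt k\le k_0$ and $|\wt\lambda_{\wt k}-\lambda_{\wt k}|\le5\eta$. If $\wt k=1$, the error is at most $5\eta\le80\eta\gamma_\star$. Otherwise $\lambda_{\wt k/2}<1/2$, so $\lambda_{\wt k}\le3/4$. The map $z\mapsto1-(1-z)^{1/\wt k}$ sends $\lambda_{\wt k}$ to $\gamma_\star$ and is $(8/\wt k)$-Lipschitz on $[0,7/8]$. The error is then at most $40\eta/\wt k\le\eps\gamma_\star$.
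\end{proof}

\subsection{The cubic dependence on $\eps$ is necessary}

\begin{theorem}\label{thm:cube}
Let $\eps\le1/64$, $\delta\le1/4$ and $\gamma_0\le2\eps$, and let $d\ge\gamma_0^{-2}$ be even. An estimator that is $(\eps,\delta)$-accurate for all doubly stochastic chains on $d$ states with $\gamma\ge\gamma_0$ and $\thit\le9d$ requires
$$m\ge\frac{c\,d}{\eps^3}\log\frac d\delta .$$
\end{theorem}

In this class $1/\gamma\le d$ and $1/\eps\le d$, so Theorem~\ref{thm:hit} is sharp there up to a universal constant.

\begin{proof}
We use the construction of Section~\ref{sec:lower} on $\mathbb Z/d\mathbb Z$, with $\pi$ uniform and $Sf(x)=f(x+1)$. Take $\eta=8\eps$, $a=2\gamma_0\le\eta/2$ and $w=\lceil\eta/(2a)\rceil$, so that $\eta/2\le wa\le\eta$. Each $A_j$ is the union of an arc of $w$ states and the antipodal arc. There is room for $J=\lfloor d/(2w)\rfloor\ge\sqrt d$ disjoint such sets, each of mass $p=2w/d\le2\eta/(ad)$. Lemma~\ref{lem:test} then gives the stated bound, provided that \eqref{eq:sep} holds and that $\thit\le9d$.

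\emph{Separation.} Let $A=A_j$. Functions with $f(x+d/2)=-f(x)$ have mean zero, and on them $P_A$ acts as the weighted shift
$$P_Af(x)=\big(1-a\pi(s)s(x)\big)f(x+1).$$
Following the weights from the start of an arc gives
$$\sigma_k\ge\big(1-(1-\eta)a\big)^{\min(k,w)}(1-a)^{k-\min(k,w)} .$$
For $k\le2w$ this yields $\phi_k\le2\lambda_k\le2ak(1-\eta/2)$. For $k>2w$ we use that $(1-(1-a)^{2k})/k$ is non-increasing, together with the inequality $1-(1-a)^N\le Na(1-(N-1)a/3)$, valid for $Na\le1$. They give
$$\frac{\phi_k}k\le\frac{1-(1-a)^{4w}}{2w}\le2a(1-wa)\le2a(1-\eta/2).$$
Since $\gamma(P_\emptyset)\ge2a(1-\eta/4)$, the ratio of the two gaps is at most $1-\eta/4=1-2\eps$.

\emph{Hitting times.} Fix any $P_A$ and a target $x$. Let $t=\max_y\E_y\tau_x^+$ and $\bar t=\E_\pi\tau_x$. As $P_A\ge(a/2)\Pi$, the chain is resampled from $\pi$ after a geometric time of mean $2/a$. Hence $t\le2/a+\bar t$.

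Let $K=\lfloor1/(2a)\rfloor$. From $x-j$ with $0\le j\le K$, the chain walks straight to $x$ with probability at least $1-ja\ge1/2$. So $\E_{x-j}\tau_x\le K+t/2$, and therefore
$$\bar t\le t-\frac{K+1}d\Big(\frac t2-K\Big).$$
Combining the two inequalities gives $t\le2K+4d/(a(K+1))\le9d$.
\end{proof}

\section{Algorithm}\label{sec:alg}

The sample sizes above involve unknown parameters. We now let the data decide when to stop. A \emph{procedure} consists of a possibly randomized stopping time $N\ge1$ and an output computed from $X_1,\dots,X_N$. It is \emph{$(\eps,\delta)$-valid} if, for every ergodic chain on $\X$ and every initial distribution, with probability at least $1-\delta$ it stops and its output is within $\eps\gamma$ of $\gamma$.

\subsection{Pseudo-code}

Let $\ell=\log(2d/\delta)$, and let $C_0$ be a large universal constant. Every computation uses a fresh segment of the same trajectory. A \emph{passage} from $y$ to $x$ consists of waiting for a visit to $y$, and then for a strictly later visit to $x$.
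\begin{enumerate}
\item Let $r=\lceil C_0\ell\rceil$. Observe until every ordered pair $(y,x)$ has completed $r$ successive passages. If this takes $N_1$ observations, set $\wh t=2N_1/r$.
\item For $k=\lceil\wh t\,\rceil,\,2\lceil\wh t\,\rceil,\,4\lceil\wh t\,\rceil,\dots$, compute $\wt\lambda_k$ with $n=\lceil C_0k\ell\rceil$. At the first $k$ with $\wt\lambda_k\ge1/2$, set $\wh T=5k$ and move on.
\item From $\lceil C_0\wh T\ell\rceil$ observations, compute the estimate $\wt\gamma$ with $\eps=1/2$ and the smallest empirical frequency $\wt\pi_\star$.
\item Evaluate the sample sizes of Theorems~\ref{thm:plugin} and~\ref{thm:hit} with $(\thit,\gamma,\pim,\delta)$ replaced by $(\wh t,\wt\gamma/2,\wt\pi_\star/2,\delta/4)$. Run the estimator with the smaller size and return its value.
\end{enumerate}

\subsection{Guarantee and optimality}

\begin{theorem}[Self-stopping estimation]\label{thm:seq}
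The procedure is $(\eps,\delta)$-valid. With probability at least $1-\delta$ it is accurate and stops at
$$N\le C\min\left\{\frac1{\pim\gamma\eps^2}\log\frac d\delta,\ \ \Big(\frac{\thit}{\eps^3}+\frac1{\gamma\eps^2}\Big)\log\frac d{\eps\delta}\right\}.$$
\end{theorem}

\begin{proof}
By the strong Markov property, our results apply to each segment conditionally on the past. We show that each step fails with probability at most $\delta/4$, given that the earlier steps succeeded.

\emph{Step 1.} We use the moment bounds \eqref{eq:mgf} of Section~\ref{sec:aux}. For a fixed pair, $r$ passages consist of $2r$ waiting times. Each has conditional exponential moment at most $2$ at $\theta=1/(2\thit)$. Their sum therefore exceeds $4r\thit$ with probability at most $4^re^{-2r}\le e^{-r/2}$.

For a pair attaining $\thit$, the passages contain $r$ independent copies of $\tau_x^+$ under $\PP_y$. Taking $\theta=1/(4\thit)$, their sum is below $r\thit/2$ with probability at most $e^{-r/16}$. So $\thit\le\wh t\le10\thit$, except with probability $d^2e^{-r/2}+e^{-r/16}\le\delta/4$.

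\emph{Step 2.} Take $\eta=1/32$ and $\beta=1/8$ in Lemma~\ref{lem:lag}. Since $k\ge\thit$, we have $L\ge cC_0\ell$. If $k\gamma\le1/4$, then $\lambda_k\le1/4$, and the upper deviation bound gives $\wt\lambda_k<1/2$. At the first $k$ with $k\gamma\ge5$ we have $\lambda_k\ge1-e^{-2}$, and the lower deviation bound gives $\wt\lambda_k\ge1/2$.

The values of $k$ double, so the factors $\sqrt{k\gamma}$ and the bounds of Lemma~\ref{lem:occ} are summable. The total failure probability is at most $Cd\,e^{-cC_0\ell}\le\delta/4$. On success the final $k$ lies between $\max\{\thit,1/(4\gamma)\}$ and $11T$. Hence $T\le\wh T\le55T$.

\emph{Steps 3 and 4.} By Theorem~\ref{thm:hit} and Lemma~\ref{lem:occ}, $\wt\gamma/2\in[\gamma/4,\gamma]$ and $\wt\pi_\star/2\in[\pim/4,\pim]$, except with probability $\delta/4$. The sizes computed in Step 4 are then sufficient, and within a constant factor of the true ones. Steps 1--3 use $O(T\ell)$ observations. By Lemma~\ref{lem:basic}(iii), this is dominated by both terms of the minimum.
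\end{proof}

At constant error the procedure stops after $O(T\log(d/\delta))$ observations. Up to the logarithm, this is optimal on each individual chain.

\begin{theorem}[Lower bound for every chain]\label{thm:inst}
Let a procedure be $(1/2,1/100)$-valid. For every ergodic chain started from $\pi$, we have $N\ge T/1000$ with probability at least $1/5$.
\end{theorem}

\begin{proof}
Let $\delta=1/100$, and let $\mathcal A$ be the event that the procedure stops with output in $[\gamma/2,3\gamma/2]$. Under $P$ it has probability at least $1-\delta$. Under an ergodic $P'$ whose gap $\gamma'$ is at least $4\gamma$ or at most $\gamma/4$, it has probability at most $\delta$. We start both chains from $\pi$.

\emph{Case $\thit\le100/\gamma$.} Here $T\le101/\gamma$. If $\gamma>1/8$, the claim follows from $N\ge1$. Otherwise let $P'=(1-4\gamma)P+4\gamma\Pi$, which has $\gamma'\ge4\gamma$. Every path of length at most $1/(8\gamma)$ is at least half as likely under $P'$ as under $P$. So, under $P$, the event $N\le1/(8\gamma)$ has probability at most $2\delta+\delta$.

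\emph{Case $\thit>100/\gamma$.} Every irreducible chain satisfies $\max_{x,y}\E_y\tau_x\le2\max_x\E_\pi\tau_x$ \cite[Lemma 10.2]{LP17}. So some state $x$ has $\E_\pi\tau_x\ge(\thit-1)/2\ge0.49\,\thit$. Let $s=\lfloor\thit/4\rfloor\ge24/\gamma$. From $\E_\pi\tau_x\le s+\PP_\pi(\tau_x>s)\,\thit$ we get $\PP_\pi(\tau_x>s)\ge0.24$.

Let $P'$ agree with $P$ except in row $x$, which becomes $(1-q)\one_x+qP(x,\cdot)$. Its stationary distribution $\pi'$ is proportional to $\pi$ off $x$. Choose $q>0$ so small that $1-\pi'(x)\le0.04$. Computing the lag-$s$ autocorrelation of $\one_{\X\setminus\{x\}}$ under $P'$ gives
$$\sigma_s(P')\ge\frac{\PP_\pi(\tau_x>s\mid X_0\ne x)-(1-\pi'(x))}{\pi'(x)}\ge0.2 .$$
Lemma~\ref{lem:basic}(i) then gives $s\gamma'\le1+\log25$, so $\gamma'\le\gamma/4$.

The two chains can be coupled to agree until they hit $x$. Hence, under $P$, the event that $\mathcal A$ holds, $N\le s+1$, and $x$ is absent from the first $s+1$ observations has probability at most $\delta$. It follows that $N>s+1\ge T/5$ with probability at least $0.24-2\delta$.
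\end{proof}

\begin{oproblem}
Theorem~\ref{thm:inst} concerns constant error, and Theorem~\ref{thm:cube} concerns a class of chains. Determine the optimal dependence on $\eps$ and $\delta$ for each individual chain.
\end{oproblem}

\subsection{Note on the computational complexity}

The plug-in estimator needs one pass over the data, and its search over $k$ can stop once $1/k$ falls below the running maximum. The estimator $\wt\gamma$ uses $O(\eps^{-1}\log m)$ lags. Each costs one pass over the data and one symmetric eigenvalue problem of size $2d$.

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary lemmas}\label{sec:aux}

We use two results of Tropp. Here $\E_{i-1}$ is conditional expectation given the past, and all matrices are $D\times D$.

\begin{theorem}[{\cite[Lemma 2.1 and Corollary 1.3]{Tro11}}]\label{thm:tropp}
\leavevmode
\begin{enumerate}
\item[(a)] If $Y_i$ are adapted and $A_i$ are predictable symmetric matrices with $\log\E_{i-1}e^{Y_i}\preceq A_i$, then $\E\operatorname{tr}\exp\sum_{i\le n}(Y_i-A_i)\le D$.
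\item[(b)] Let $Y_i$ be martingale differences with $\|Y_i\|\le R$. The probability that $\|\sum_iY_i\|\ge r$, while $\sum_i\E_{i-1}Y_iY_i^\top$ and $\sum_i\E_{i-1}Y_i^\top Y_i$ both have norm at most $v$, is at most $2D\exp\big(-\frac{r^2/2}{v+Rr/3}\big)$.
\end{enumerate}
\end{theorem}

The next lemma combines (a) with Hoeffding's device of averaging over residue classes \cite{Hoe63}.

\begin{lemma}\label{lem:window}
Let $Y_s=Y(X_s,\dots,X_{s+b})$ be symmetric, and suppose that $\E[e^{Y_s}\mid X_s=x]\preceq I+A(x)$ for all $x$. With probability at least $1-De^{-L}$,
$$\sum_{s=1}^n\big(Y_s-A(X_s)\big)\preceq bL\cdot I .$$
\end{lemma}

\begin{proof}
Let $S_r$ be the part of the sum with $s\equiv r \pmod b$. The Markov property, the inequality $\log M\preceq M-I$ and Theorem~\ref{thm:tropp}(a) give $\E e^{\lambda_{\max}(S_r)}\le D$. The map $M\mapsto e^{\lambda_{\max}(M)}$ is convex, so the same bound holds for $b^{-1}\sum_rS_r$. Apply Markov's inequality.
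\end{proof}

The following bounds come from Kac's moment argument; see \cite{FP99}.

\begin{lemma}\label{lem:kac}
\leavevmode
\begin{enumerate}
\item[(i)] Let $f\ge0$ and $Z=\sum_{t=0}^{k-1}f(X_t)$. For both $P$ and $P^\star$, and all $y$ and $j\ge1$, we have $\E_yZ^j\le j!\,\big((\thit+k)\pi(f)\big)^j$.
\item[(ii)] For $\tau=\tau_x^+$ and $0<\theta<1/\thit$,
\begin{equation}\label{eq:mgf}
\E_ye^{\theta\tau}\le1+\frac{\theta\,\E_y\tau}{1-\theta\thit},\qquad \E_ye^{-\theta\tau}\le1-\theta(1-\theta\thit)\,\E_y\tau .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Non-negative numbers satisfy $(\sum_tz_t)^j\le j\sum_tz_t(\sum_{s\ge t}z_s)^{j-1}$. With the Markov property, this gives $\E_yZ^j\le j\,\E_yZ\cdot\max_{y'}\E_{y'}Z^{j-1}$. Now (i) follows from Lemma~\ref{lem:basic}(ii) by induction.

The same argument with $z_t=\one[t<\tau]$ gives $\E_y\tau^j\le j!\,\thit^{j-1}\E_y\tau$. For (ii), sum the exponential series, and use $e^{-z}\le1-z+z^2/2$ for $z\ge0$.
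\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:occ}]
Fix $x$ and take $\theta=\eta/(4\thit)$. The return times to $x$ are independent, with mean $1/\pi(x)\le\thit$.

If $\wh\pi_n(x)>(1+\eta)\pi(x)$, the first $\lfloor(1+\eta)n\pi(x)\rfloor$ return times sum to at most $n$. By \eqref{eq:mgf}, this has probability at most
$$\exp\Big(\theta n-\theta(1-\eta/4)\big((1+\eta)n-\thit\big)\Big)\le e^{1/4-\theta\eta n/2}.$$
If $\wh\pi_n(x)<(1-\eta)\pi(x)$, the initial hitting time and the next $\lfloor(1-\eta)n\pi(x)\rfloor$ return times sum to at least $n$. This has probability at most
$$\exp\Big(-\theta n+\frac{\theta\,(\thit+(1-\eta)n)}{1-\eta/4}\Big)\le e^{1/3-\theta\eta n/2}.$$
Sum over $x$ and note that $e^{1/4}+e^{1/3}<3$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:onestep}}\label{sec:onestep}

Let $\Lambda=1/(\pim\gamma)$ and $Q(x,y)=\pi(x)P(x,y)$. We regard a pair $u=(g,h)$ as a vector indexed by two copies of $\X$, and write $y'$ for the second copy of $y$. Let $G$ be the inverse of the matrix of $\N$ in the standard basis $(e_z)$.

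\subsubsection{Bounds on the Green function}
The matrix $G^{-1}$ is the Laplacian of the bipartite graph with weights $Q$, plus the diagonal matrix $\gamma(\pi,\pi)$. Thus $G\preceq\Lambda I$, and the maximum principle gives $0\le G_{zw}\le G_{zz}\le\Lambda$ for all $z,w$. The diagonal entries of the identity $G^{-1}G=I$ give
\begin{equation}\label{eq:green}
\sum_yQ(x,y)(G_{xx}-G_{xy'})\le1,\qquad\sum_xQ(x,y)(G_{y'y'}-G_{xy'})\le1 .
\end{equation}
Put $a_x=G^{1/2}e_x$ and $b_{xy}=G^{1/2}(e_x-e_{y'})$. Then
$$\|a_x\|^2\le\Lambda,\qquad\|b_{xy}\|^2=(G_{xx}-G_{xy'})+(G_{y'y'}-G_{xy'})\le2\Lambda,\qquad\sum_{x,y}Q(x,y)\,b_{xy}b_{xy}^\top\preceq I .$$

We next bound $\sum Q(x,y)\|b_{xy}\|^2g(x)^2$. Split $\|b_{xy}\|^2$ into the two brackets above. For the first, apply \eqref{eq:green}. For the second, use $g(x)^2\le2h(y)^2+2(g(x)-h(y))^2$, and then \eqref{eq:green} and the bound $\Lambda$ respectively. This gives
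$$\sum_{x,y}Q(x,y)\|b_{xy}\|^2g(x)^2\le\sum_xg(x)^2+2\sum_yh(y)^2+2\Lambda\B_1(u)\le2\Lambda\N(u).$$
Equivalently, $\sum Q(x,y)\|b_{xy}\|^2a_xa_x^\top\preceq2\Lambda I$.

Let $Y(x,y)$ be either $b_{xy}b_{xy}^\top$ or $a_xb_{xy}^\top$. We have shown that in both cases
$$\|Y\|\le2\Lambda,\qquad \E_Q\,YY^\top\preceq2\Lambda I,\qquad\E_Q\,Y^\top Y\preceq2\Lambda I .$$

\subsubsection{Application of the matrix Freedman inequality}
By Lemmas~\ref{lem:occ} and~\ref{lem:basic}(iii), $\G_m(\eta)$ holds with probability at least $1-\delta/2$. Let $\bar Y(x)=\sum_yP(x,y)Y(x,y)$. For $t<m$, the matrices $Y(X_t,X_{t+1})-\bar Y(X_t)$ are martingale differences of norm at most $4\Lambda$. On $\G_m(\eta)$, both of their predictable variations have norm at most $4\Lambda m$.

By Theorem~\ref{thm:tropp}(b), the probability that $\G_m(\eta)$ holds and their sum has norm above $\eta m/2$ is at most $4d\,e^{-c\eta^2m/\Lambda}\le\delta/4$. The term that closes the loop has norm at most $4\Lambda\le\eta m/2$. So, with probability at least $1-\delta$, the event $\G_m(\eta)$ holds and both choices of $Y$ satisfy
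$$\Big\|\sum_{x,y}\big(\wh Q(x,y)-\wh\pi(x)P(x,y)\big)Y(x,y)\Big\|\le\eta .$$

We test this matrix against $G^{-1/2}u$ and $G^{-1/2}v$, whose squared norms are $\N(u)$ and $\N(v)$. The choice $Y=a_xb_{xy}^\top$ gives \eqref{eq:B}. The choice $Y=b_{xy}b_{xy}^\top$ with $v=u$ shows that $\wh\B(u)$ is within $\eta\N(u)$ of $\sum\wh\pi(x)P(x,y)(g(x)-h(y))^2$. This sum has non-negative terms, so on $\G_m(\eta)$ it is within $\eta\B_1(u)$ of $\B_1(u)$. That proves \eqref{eq:A}. \qed

\subsection{Proof of Lemma~\ref{lem:lag}}\label{sec:lag}

Write $H=\thit+k$ and $\G=\G_n(\eta)$. Identify $u=(g,h)$ with $(\sqrt\pi g,\sqrt\pi h)\in\mathbb R^{2d}$, and quadratic forms with matrices in these coordinates. Let
$$v_t=\Big(\frac{e_{X_t}}{\sqrt{\pi(X_t)}},\,-\frac{e_{X_{t+k}}}{\sqrt{\pi(X_{t+k})}}\Big),\qquad W_s=\sum_{t=s}^{s+k-1}v_tv_t^\top .$$
Then $\langle v_t,u\rangle=g(X_t)-h(X_{t+k})$, \ $\wt\B_k=(nk)^{-1}\sum_{s=1}^nW_s$, and $\E_\pi W_0=k\B_k$.

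We use the following fact twice. Under $\PP_\pi$, for $0\le t<k$ and given $(X_t,X_{t+k})$, the sequences $(X_t,X_{t-1},\dots,X_0)$ and $(X_{t+k},\dots,X_{2k-1})$ are independent Markov chains with kernels $P^\star$ and $P$. Each has at most $k$ terms, so Lemma~\ref{lem:kac}(i) applies to both. For this reason we always count visits \emph{backwards} from time $t$ and \emph{forwards} from time $t+k$.

\subsubsection{The second moment of a window}
We claim that
\begin{equation}\label{eq:second}
\E_\pi W_0^2\preceq12H\,\E_\pi W_0 .
\end{equation}
Fix $u$ and let $z_t=\langle v_t,u\rangle$. With $t$ ranging over $0,\dots,k-1$,
$$\|W_0u\|^2=\sum_x\frac1{\pi(x)}\Big(\sum_{t:\,X_t=x}z_t\Big)^2+\sum_y\frac1{\pi(y)}\Big(\sum_{t:\,X_{t+k}=y}z_t\Big)^2 .$$
Let $i_t$ be the number of visits to the state $X_t$ during $[0,t]$. Over the times with $X_t=x$, it takes the values $1,2,\dots$ once each. Put $\rho=H\pi(x)$. Since $\sum_{i\ge1}\rho/(\rho^2+i^2)\le2$, Cauchy--Schwarz gives
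$$\Big(\sum_{t:\,X_t=x}z_t\Big)^2\le2\sum_{t:\,X_t=x}\Big(\rho+\frac{i_t^2}\rho\Big)z_t^2 .$$
By Lemma~\ref{lem:kac}(i) with $f=\one_x$, we have $\E_\pi[i_t^2\mid X_t=x,\,X_{t+k}]\le2\rho^2$. As $z_t$ is a function of $(X_t,X_{t+k})$, the sum over $x$ has expectation at most $6H\,\E_\pi\sum_tz_t^2$. The sum over $y$ is bounded in the same way, by counting the visits to $X_{t+k}$ during $[t+k,2k-1]$. This proves \eqref{eq:second}.

\subsubsection{Lower deviations}
Let $M_j(x)=\E_xW_0^j\succeq0$ for $j=1,2$, and take $\theta=\eta/(7H)$. Since $W_s\succeq0$, we have $e^{-\theta W_s}\preceq I-\theta W_s+\theta^2W_s^2/2$. Apply Lemma~\ref{lem:window} with $Y_s=-\theta W_s$ and $b=2k$. With probability at least $1-2de^{-L}$,
$$\wt\B_k\succeq\frac1k\sum_x\wh\pi_n(x)\Big(M_1(x)-\frac\theta2M_2(x)\Big)-\frac{2L}{\theta n}I .$$
Here $2L/(\theta n)=\beta$. On $\G$, positivity of $M_1,M_2$ and \eqref{eq:second} show that the right side dominates
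$$\big(1-\eta-6(1+\eta)\theta H\big)\B_k-\beta I\succeq(1-2\eta)\B_k-\beta I .$$
The forms $\wt\B_k$ and $\B_k$ do not change when the same constant is added to $g$ and $h$. So \eqref{eq:var} gives $\wt\B_k(u)\ge((1-2\eta)\lambda_k-\beta)\V_\pi(u)$ for all $u$. On $\G$ we have $\V_{\wh\pi_n}\le(1+\eta)\V_\pi$, and it follows that $\wt\lambda_k\ge(1-4\eta)\lambda_k-\beta$.

\subsubsection{Upper deviations}
Fix a minimizer $u=(g,h)$ in \eqref{eq:var} with $\|u\|_\pi^2=\V_\pi(u)=1$. On $\G$ we have $\wt\lambda_k\le\wt\B_k(u)/(1-\eta)$. Put $F_t=\langle v_t,u\rangle^2$ and $Z_s=\sum_{t=s}^{s+k-1}F_t$. For $0\le t<k$, let
$$c_t=\sum_{i=0}^tg(X_i)^2+\sum_{i=t}^{k-1}h(X_{i+k})^2 .$$
For every level $c\ge0$ we have $\sum_{t:\,c_t\le c}F_t\le4c$. Indeed, $F_t\le2g(X_t)^2+2h(X_{t+k})^2$. Over the set $\{t:c_t\le c\}$, the $g$-terms sum to at most $c$, as one sees from its last element. The $h$-terms do too, as one sees from its first element.

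Now add up the $F_t$ in order of increasing $c_t$. The partial sum ending at $t$ is at most $4c_t$, so by convexity
$$e^{\theta Z_0}-1\le\theta\sum_{t<k}F_t\,e^{4\theta c_t}.$$
Take $\theta=\eta/(4H)$. By conditional independence and Lemma~\ref{lem:kac}(i),
$$\E_\pi[e^{4\theta c_t}\mid X_t,X_{t+k}]\le\frac1{(1-\eta\|g\|_\pi^2)(1-\eta\|h\|_\pi^2)}\le\frac1{1-\eta}.$$
Hence $A(x)=\E_xe^{\theta Z_0}-1\ge0$ satisfies $\pi(A)\le\theta k\lambda_k/(1-\eta)$. Apply Lemma~\ref{lem:window} with $D=1$, $Y_s=\theta Z_s$ and $b=2k$. Outside an event of probability $e^{-L}$, on $\G$,
$$\wt\lambda_k\le\frac1{1-\eta}\Big(\frac{1+\eta}{1-\eta}\lambda_k+\frac{8HL}{\eta n}\Big)\le(1+4\eta)\lambda_k+\beta .$$

It remains to prove the bound $2k\gamma/\beta$. Let $z(x)=\E_xZ_0$, and let $I_s$ be the indicator of the event $\sum_{r=1}^sz(X_r)\le(1+\eta)nk\lambda_k$. It is determined by $X_1,\dots,X_s$, so
$$\E\sum_{s=1}^nI_sZ_s=\E\sum_{s=1}^nI_s\,z(X_s)\le(1+\eta)nk\lambda_k .$$
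On $\G$ every $I_s$ equals $1$. Therefore $\E[\wt\lambda_k\one_\G]\le\frac{1+\eta}{1-\eta}\lambda_k\le2k\gamma$, and Markov's inequality completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:test}}\label{sec:test}

We use the second moment method. Let $L_A$ be the likelihood ratio of the trajectory under $P_A$ relative to $P_\emptyset$. For two sets $A,B$, define $M(x,y)=R_A(x,y)R_B(x,y)/R_\emptyset(x,y)$. This matrix is non-negative and self-adjoint on $\ell_2(\pi)$, and $S$ is an isometry. So
$$\E_\emptyset[L_AL_B]=\langle1,(MS)^{m-1}1\rangle_\pi\le\|M\|_\pi^{m-1}.$$

Let $\Delta_A=R_A-R_\emptyset$. The row sums of $M$ are $1+V(x)$, where $V(x)=\sum_y(\Delta_A\Delta_B/R_\emptyset)(x,y)$ with entrywise operations. For $y\ne x$,
$$0\le-\Delta_A(x,y)\le a\eta\,\pi(y)\big(\one_A(x)+\one_A(y)\big),\qquad 0\le\Delta_A(x,x)\le a\eta\big(\one_A(x)+\pi(A)\big).$$
Also $R_\emptyset(x,y)=a\pi(y)$ and $R_\emptyset(x,x)\ge1/2\ge a$. Summing, we obtain
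$$0\le V\le8a\eta^2,\qquad\pi(V)\le a\eta^2\big(3\pi(A\cap B)+5\pi(A)\pi(B)\big).$$
Off the diagonal, $M(x,y)\ge a(1-\eta)^4\pi(y)$. Hence, for every $f$,
\begin{align*}
\langle f,Mf\rangle_\pi&=\|f\|_\pi^2+\pi(Vf^2)-\frac12\sum_{x,y}\pi(x)M(x,y)\big(f(x)-f(y)\big)^2\\
&\le\|f\|_\pi^2+2\pi(V)\pi(f)^2+a\big(16\eta^2-(1-\eta)^4\big)\Var_\pi f\ \le\ \big(1+2\pi(V)\big)\|f\|_\pi^2 .
\end{align*}
By the Perron--Frobenius theorem, $\|M\|_\pi\le1+2\pi(V)$.

Put $\kappa=16ma\eta^2p$ and $\bar L=J^{-1}\sum_jL_{A_j}$. Since $p\le1/J$, we get $\E_\emptyset\bar L^2\le e^\kappa/J+e^{\kappa/J}$. On the other hand, Cauchy--Schwarz applied to the rejection event gives $(1-\delta)^2\le\delta\,\E_\emptyset\bar L^2$. So $e^\kappa/J$ or $e^{\kappa/J}$ is at least $9/(32\delta)\ge9/8$. In either case $\kappa\ge c\log(J/\delta)$. \qed

\end{document}
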